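\documentclass[a4paper,fleqn]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Topological mixing and abelian complexity of binary substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  We determine which primitive substitutions on two letters are topologically mixing. Kenyon, Sadun, and Solomyak did
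  this in 2005 when the second eigenvalue of the substitution does not have modulus $1$, and they left the remaining
  case open. We prove that in this case the abelian complexity is either bounded along a subsequence or of order
  $\log m$ at all lengths $m \geq 2$. The second alternative holds exactly when the broken lines of the words
  $\sigma^k(01)$ and $\sigma^k(10)$ drift apart, and this can be decided in polynomial time. As a consequence, we
  obtain a single criterion for mixing that covers all primitive binary substitutions and their tiling flows.

  \medskip\noindent
  {\footnotesize\emph{Keywords}: substitution, topological mixing, abelian complexity, return time, tiling flow}
\end{abstract}

\section{Introduction}
Let $\sigma$ be a primitive substitution on the alphabet $\{0,1\}$, and let $\Lang$ be the set of factors of the words
$\sigma^k(0)$. The subshift generated by $\sigma$ is topologically mixing if, for all $u, v \in \Lang$ and all large
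$n$, some word of $\Lang$ contains $v$ exactly $n$ positions after $u$. Replacing the letters by intervals of lengths
$s(0)$ and $s(1)$ gives a space of tilings of the line, and the same notion applies to its translation flow.
Substitution subshifts are never mixing in the sense of measure theory \cite{DK}, but they can be topologically mixing.
For example, of the two substitutions
\begin{equation}\label{eq:examples}
  \sigma_1\colon 0 \mapsto 001,\ 1 \mapsto 11100 \qquad\text{and}\qquad \sigma_2\colon 0 \mapsto 001,\ 1 \mapsto 11001,
\end{equation}
the first is topologically mixing and the second is not. These examples go back to the work of Petersen and Shapiro
\cite{PS} and of Dekking and Keane \cite{DK} in the 1970s. From now on, mixing means topological mixing.

The incidence matrix of $\sigma$ has real eigenvalues $\lambda$ and $\theta$ with $\lambda > \abs{\theta}$. In their
2005 paper, R.~Kenyon, L.~Sadun, and B.~Solomyak proved the following theorem.

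\begin{theorem}[\cite{KSS}]\label{thm:kss}
  Let $\sigma$ be a primitive binary substitution. If $\abs{\theta} < 1$, then neither the subshift nor any of the
  tiling flows is mixing. If $\abs{\theta} > 1$, then the subshift is mixing if and only if $\abs{\sigma^k(0)}$ and
  $\abs{\sigma^k(1)}$ are coprime for all $k$, and a tiling flow is mixing if and only if $s(0)/s(1)$ is irrational.
\end{theorem}

What happens when $\abs{\theta} = 1$? The substitutions \eqref{eq:examples} have the same matrix, with eigenvalues $4$
and $1$, so the answer depends on the order of the letters. Kenyon, Sadun, and Solomyak obtained partial results in
this case and left the characterization open. We know of no later solution, and the purpose of this paper is to give
one.

The problem belongs to abelian combinatorics on words. The abelian complexity $\Ab(m)$ is the number of distinct Parikh
vectors of the words of length $m$ in $\Lang$, and it was discovered in \cite{KSS} that mixing is governed by whether
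$\Ab(m)$ tends to infinity. The growth of $\max_{n \leq m} \Ab(n)$ is well understood \cite{Ada,BFR,Whi}; see also the
recent paper \cite{FP} on abelian periodicity. For mixing, however, one needs a lower bound at every length.

Our criterion compares only two words at each level. If $u$ and $v$ have the same Parikh vector, let $\Delta(u,v)$ be
the largest difference, in absolute value, between the numbers of letters $0$ in a prefix of $u$ and in the equally
long prefix of $v$. Set
\begin{equation*}
  \Delta_k = \Delta(\sigma^k(01), \sigma^k(10)).
\end{equation*}
We call $\sigma$ \emph{parallel} if the sequence $(\Delta_k)$ is bounded and \emph{divergent} otherwise. Our main
result is the following dichotomy.

\begin{theorem}\label{thm:main}
  Let $\sigma$ be a primitive binary substitution with $\abs{\theta} = 1$.
  \begin{enumerate}[(i)]
    \item If $\sigma$ is parallel, then $\liminf_{m \to \infty} \Ab(m) < \infty$, and neither the subshift nor any of
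          the tiling flows is mixing.
    \item If $\sigma$ is divergent, then there are $c, C > 0$ such that $c \log m \leq \Ab(m) \leq C \log m$ for all
          $m \geq 2$. The subshift is mixing if and only if $\abs{\sigma(0)}$ and $\abs{\sigma(1)}$ are coprime, and a
          tiling flow is mixing if and only if $s(0)/s(1)$ is irrational.
  \end{enumerate}
  Which case occurs can be decided in time polynomial in $\abs{\sigma(0)} + \abs{\sigma(1)}$.
\end{theorem}

The algorithm looks for a cycle of nonzero weight in an explicit finite graph (Lemma~\ref{lem:criterion}). Theorems
\ref{thm:kss} and \ref{thm:main} combine into a statement in which the eigenvalues no longer appear.

\begin{theorem}\label{thm:all}
  The subshift of a primitive binary substitution $\sigma$ is mixing if and only if $\sigma$ is divergent and
  $\abs{\sigma^2(0)}$ and $\abs{\sigma^2(1)}$ are coprime. A tiling flow of $\sigma$ is mixing if and only if $\sigma$
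  is divergent and $s(0)/s(1)$ is irrational. Divergence is decidable in polynomial time.
\end{theorem}

One step of our proof resembles an idea from J.~Peltom\"aki's study of abelian periods of Sturmian words \cite{Pel}. There the
Parikh vectors of blocks of length $q_k$ are disturbed only by one singular factor, and the argument follows the
\emph{phases} in which this factor occurs. Its return times are coprime to $q_k$, so it runs through all phases. We
attach to $\sigma$ a finite set of markers, called cells, which record how the Parikh vectors are disturbed at all
smaller scales. If $\Ab$ is bounded along a subsequence, then the behavior of a cell depends only on its phase modulo
some integer. The return times then show that all cells behave alike. The dependence on the phase
comes from an averaging and pumping argument.

Several ingredients are borrowed. Cutting letters into cells is due to Dekking \cite{Dek}, and the end of the
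proof of Lemma~\ref{lem:phases} adapts his notion of the height of a substitution. The cycle condition resembles
Choffrut's twinning property of transducers \cite{Cho}. The passage from the growth of $\Ab$ to mixing, including the
sliding window in Lemma~\ref{lem:filling}, is due to \cite{KSS}; we prove it in the form that we need. The new results
are the criterion itself and the lower bounds of Section~\ref{sec:inequality}.

Section~\ref{sec:prelim} fixes the notation and introduces the cells, and Section~\ref{sec:lemmas} collects geometric
lemmas. Section~\ref{sec:inequality} contains the core of the argument. The theorems are proved and illustrated in
Section~\ref{sec:proofs}, and Section~\ref{sec:remarks} comments on larger alphabets.

\section{Preliminaries}\label{sec:prelim}
Positions in words are numbered from $0$, and $u[i,j)$ is the factor of $u$ occupying the positions $i, \ldots, j-1$.
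The \emph{Parikh vector} of $u$ is $(\abs{u}_0, \abs{u}_1)$. We evaluate linear forms on words through their Parikh
vectors, and we write $\abs{\xi} = \xi_0 + \xi_1$ for $\xi \in \R^2$. Unless stated otherwise, the constants $C_i$ and
the constants implied by $O(\cdot)$ and $\asymp$ depend only on $\sigma$.

\subsection{Substitutions and Mixing}
The \emph{incidence matrix} $M$ maps the Parikh vector of $u$ to that of $\sigma(u)$, and $\sigma$ is \emph{primitive}
if some power of $M$ is positive. Let $f$ be the positive vector with $Mf = \lambda f$ and $\abs{f} = 1$. The
substitution $\sigma^2$ has an infinite fixed point $\w$. This word is uniformly recurrent, and its set of factors is
$\Lang$; see \cite{Que} for these facts.

Let $s$ be a linear form with $s(0), s(1) > 0$. The \emph{tiling flow} with lengths $s$ is the suspension of the
subshift in which the letter $a$ lasts for time $s(a)$. For $u, v \in \Lang$, put
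\begin{equation*}
  D_s(u,v) = \{ s(\w[i,j)) : \text{$i \leq j$, $u$ occurs in $\w$ at $i$, and $v$ occurs in $\w$ at $j$} \}.
\end{equation*}
The flow is mixing exactly when, for all $u, v \in \Lang$ and $\delta > 0$, the set $D_s(u,v)$ meets the interval
$(T - \delta, T + \delta)$ for all large $T$. The subshift is mixing exactly when this holds for $s = \abs{\cdot}$ and
all large integers $T$.

We use Moss\'e's recognizability theorem \cite{Mos}: if $\w$ is an aperiodic fixed point of a primitive substitution
$\tau$, then there is $R$ such that, for $i \geq R$, the factor $\w[i-R,i+R)$ determines whether $i = \abs{\tau(p)}$
for some prefix $p$ of $\w$. Taking for $u$ such a factor around a position of this form gives
\begin{equation}\label{eq:recognizability}
  D_s(u,u) \subseteq \{ s(\tau(z)) : z \in \Lang \} \quad \text{for every $s$.}
\end{equation}

\begin{lemma}\label{lem:gcd}
  If $\abs{\sigma^2(0)}$ and $\abs{\sigma^2(1)}$ are coprime, then so are $\abs{\sigma^k(0)}$ and $\abs{\sigma^k(1)}$
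  for all $k$. If $\abs{\theta} = 1$, then it suffices that $\abs{\sigma(0)}$ and $\abs{\sigma(1)}$ are coprime.
\end{lemma}
\begin{proof}
  A prime $p$ divides both lengths if and only if $(1,1)M^k \equiv 0 \pmod p$. The generalized kernel of $M$ modulo $p$
  has dimension at most $2$, so it is annihilated by $M^2$. If $\theta = \pm 1$, then $M$ has a nonzero eigenvalue
  modulo $p$. The dimension is then at most $1$, and the generalized kernel is annihilated by $M$.
\end{proof}

If $\varphi$ is any substitution, then
\begin{equation}\label{eq:image}
  \Delta(\varphi(u), \varphi(v)) \leq C_\varphi (\Delta(u,v) + 1)
\end{equation}
with $C_\varphi$ depending only on $\varphi$. Indeed, a prefix of $\varphi(u)$ is within bounded distance of some
$\varphi(u[0,n))$, whose Parikh vector differs from that of $\varphi(v[0,n))$ by at most a constant times
$\Delta(u,v)$. In particular, $\sigma$ is divergent if and only if $\sigma^2$ is.

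\subsection{Lengths and Heights}
By the preceding remarks, we may replace $\sigma$ by $\sigma^2$ in Theorem~\ref{thm:main}. \emph{Until the end of the
proof of that theorem, we assume that $\theta = 1$ and $\sigma(\w) = \w$.} Then $\lambda = \operatorname{tr} M - 1$ is
an integer, and $\lambda \geq 2$. The left eigenvectors of $M$ give nonzero integer linear forms $\ell$ and $t$ with
\begin{equation*}
  \ell(\sigma(u)) = \lambda \ell(u) \quad\text{and}\quad t(\sigma(u)) = t(u).
\end{equation*}
We choose $\ell(0)$ and $\ell(1)$ positive and coprime. Since $t(f) = t(Mf) = \lambda t(f)$, we have $t(f) = 0$, so
$t(0)$ and $t(1)$ have opposite signs. We scale $t$ so that $t(0) > 0$ and $\ell(a)$ divides $t(a)$ for both letters
$a$. The numbers
\begin{equation*}
  g = t(0) - t(1) \quad\text{and}\quad g' = \ell(1)t(0) - \ell(0)t(1)
\end{equation*}
are positive.

The \emph{broken line} $\Gamma_u$ of a finite or infinite word $u$ is the polygonal path through the Parikh vectors of
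its prefixes. Let $H_u(X)$ be the value of $t$ at the point of $\Gamma_u$ where $\ell$ equals $X$. The function $H_u$
is linear between consecutive integers and takes integer values at integers. We write $H = H_{\w}$, and we call the
numbers $\ell(\w[0,i))$ \emph{vertices}.

\subsection{Cells}
A \emph{cell} of the letter $a$ is a pair $(a,i)$ with $0 \leq i < \ell(a)$. There are $r = \ell(0) + \ell(1)$ cells.
Let $\hat u$ be the word obtained from $u$ by replacing each letter $a$ with $(a,0)(a,1) \dotsm (a,\ell(a)-1)$, and
write $\hat{\w} = \x = x_0 x_1 \dotsm$. Every cell occurs in $\x$.

For a cell $c = (a,i)$ and a digit $d \in \{0, \ldots, \lambda-1\}$, let $c \cdot d$ be the cell in position
$\lambda i + d$ of $\widehat{\sigma(a)}$, and let
\begin{equation*}
  \omega(c,d) = H_{\sigma(a)}(\lambda i + d) - H_a(i).
\end{equation*}
We extend these to words $y$ of digits by $c \cdot yd = (c \cdot y) \cdot d$ and
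$\omega(c,yd) = \omega(c,y) + \omega(c \cdot y, d)$. Let $[y]$ be the value of $y$ in base $\lambda$, with the most
significant digit first. If $\abs{y} = k$ and the cell in position $n$ of $\hat u$ is $c$, then the cell in position
$\lambda^k n + [y]$ of $\widehat{\sigma^k(u)}$ is $c \cdot y$, and
\begin{equation}\label{eq:basic}
  H_{\sigma^k(u)}(\lambda^k n + [y]) = H_u(n) + \omega(c,y).
\end{equation}
For $k = 1$, this holds because $\sigma$ multiplies $\ell$ by $\lambda$ and preserves $t$ on the prefix of $u$ that
precedes the letter containing $c$. The general case follows by induction. Thus $\x$ is fixed by the substitution
$c \mapsto (c \cdot 0) \dotsm (c \cdot (\lambda-1))$. This substitution is primitive, since every long factor of $\x$
contains all cells.

For an integer $N \geq 0$, define
\begin{equation*}
  F_N(n) = H(n+N) - H(n), \qquad V^+(N) = \max_{n \geq 0} F_N(n), \qquad V^-(N) = -\min_{n \geq 0} F_N(n),
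\end{equation*}
where $n$ runs over integers, and let $W(N) = V^+(N) + V^-(N)$ be the \emph{width} at $N$. By \eqref{eq:basic}, we have
$H(n) = O(\log(n+2))$. Summing $F_N$ over the multiples of $N$ therefore shows that $V^\pm(N) \geq 0$, so
$\abs{F_N} \leq W(N)$. In particular, $K = W(1)$ is a Lipschitz constant for $H$, $V^+$, and $V^-$. The identity
$F_{N+N'}(n) = F_N(n) + F_{N'}(n+N)$ gives
\begin{equation}\label{eq:subadditive}
  W(N \pm N') \leq W(N) + W(N') \quad \text{whenever $N \pm N' \geq 0$.}
\end{equation}
If $N < \lambda^k$, then $\floor{n/\lambda^k}$ and $\floor{(n+N)/\lambda^k}$ differ by at most $1$, so
\eqref{eq:basic} yields
\begin{equation}\label{eq:upper}
  W(N) = O(\log(N+2)).
\end{equation}
Finally, \eqref{eq:basic} shows that, for $\abs{y} = k$,
\begin{equation}\label{eq:shift}
  F_{\lambda^k N}(\lambda^k n + [y]) = F_N(n) + \omega(x_{n+N}, y) - \omega(x_n, y).
\end{equation}

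\section{Lemmas on Broken Lines}\label{sec:lemmas}
The quantities $\Ab$ and $\Delta$ are defined by the ordinary length, while $H$ is defined by $\ell$. The first lemma
lets us pass from one to the other.

\begin{lemma}\label{lem:ruler}
  Let $P \in \R^2$, and let $P'$ and $P''$ be points of a broken line with $\abs{P'} = \abs{P}$ and
  $\ell(P'') = \ell(P)$. Then $t(P' - P)$ and $t(P'' - P)$ have the same sign, and
  $\abs{t(P' - P)} \asymp \abs{t(P'' - P)}$.
\end{lemma}
\begin{proof}
  Write $P' - P = a(1,-1)$ and $P'' - P = b(\ell(1), -\ell(0))$. Both coordinates are nondecreasing along a broken
  line, so the coordinates $a - b\ell(1)$ and $b\ell(0) - a$ of $P' - P''$ have a nonnegative product. Hence $a$ lies
  between $b\ell(0)$ and $b\ell(1)$. The two values of $t$ are $ag$ and $bg'$.
\end{proof}

\begin{lemma}\label{lem:complexity}
  We have $\Ab(m) \asymp W(\floor{m\ell(f)}) + 1$.
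\end{lemma}
\begin{proof}
  When a window of length $m$ moves one step along $\w$, the value of $t$ changes by $0$ or $\pm g$. So the values of
  $t$ on the factors of length $m$ form an arithmetic progression with difference $g$ and $\Ab(m)$ terms. Since $H$
  grows sublinearly, they are neither all positive nor all negative. Thus $\Ab(m) \asymp \max \abs{t(z)} + 1$, where
  $z$ runs over these factors. Apply Lemma~\ref{lem:ruler} to $P = mf$ and the broken lines of the suffixes of $\w$.
  It shows that $\max \abs{t(z)}$ is comparable to the maximum of $\abs{H(n + m\ell(f)) - H(n)}$ over all vertices $n$.
  The claim follows because $H$ is Lipschitz and every integer is within distance $r$ of a vertex.
\end{proof}

We call two cells \emph{equivalent}, and write $c \sim c'$, if $\omega(c,y) - \omega(c',y)$ is bounded as $y$ runs over
all words of digits. The \emph{pair graph} of $\sigma$ is the directed graph on the $r^2$ pairs of cells that has, for
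each pair $(c,c')$ and each digit $d$, an edge from $(c,c')$ to $(c \cdot d, c' \cdot d)$ of weight
$\omega(c,d) - \omega(c',d)$.

\begin{lemma}\label{lem:criterion}
  The following are equivalent:
  \begin{enumerate}[(i)]
    \item $\sigma$ is parallel;
    \item all cells are equivalent;
    \item every cycle of the pair graph has weight $0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Statement (ii) says that the weights of the paths in the pair graph are bounded. This is equivalent to (iii), since a
  cycle can be repeated and every path decomposes into cycles and a simple path.

  Write $\widehat{01} = c_0 \dotsm c_{r-1}$, with indices taken modulo $r$. The cell in position $i$ of $\widehat{10}$
  is $c_{i+\ell(0)}$. For $0 \leq i < r$, $\abs{y} = k$, and $X = \lambda^k i + [y]$, formula \eqref{eq:basic} gives
  \begin{equation}\label{eq:two_lines}
    H_{\sigma^k(01)}(X) - H_{\sigma^k(10)}(X) = \omega(c_i,y) - \omega(c_{i+\ell(0)},y) + O(1).
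  \end{equation}
  Apply Lemma~\ref{lem:ruler} to the broken line of $\sigma^k(01)$, with $P$ running over the broken line of
  $\sigma^k(10)$. It shows that the largest absolute value of the left side of \eqref{eq:two_lines} is comparable to
  $\Delta_k$. Hence (i) holds if and only if $c_i \sim c_{i+\ell(0)}$ for all $i$. As $\ell(0)$ is coprime to $r$, the
  multiples of $\ell(0)$ run through all phases modulo $r$, and this condition is the same as (ii).
\end{proof}

The next lemma says that every lattice point well inside the range of heights is realized by a factor whose first
letter and following letter we can prescribe. Put $C_1 = 2Kr$.

\begin{lemma}\label{lem:filling}
  Let $\xi \in \Z^2$ and $N = \ell(\xi) \geq 0$, and suppose that
  \begin{equation*}
    -V^-(N) + C_1 < t(\xi) < V^+(N) - C_1.
  \end{equation*}
  If $a$ and $a'$ are distinct letters, then there is a word $z$ with Parikh vector $\xi$ such that $z$ begins with $a$
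  and $za' \in \Lang$.
\end{lemma}
\begin{proof}
  Moving $n$ to the preceding vertex changes $F_N(n)$ by at most $C_1$. So there are vertices $n_1$ and $n_2$ with
  $F_N(n_1) < t(\xi) < F_N(n_2)$. Let $u_1$ and $u_2$ be the suffixes of $\w$ starting at these vertices. The points of
  $\Gamma_{u_1}$ and $\Gamma_{u_2}$ where $\ell = N$ have nonnegative coordinates, and $\xi$ lies strictly between them
  on the line $\ell = N$. Therefore $m = \abs{\xi}$ is positive. Lemma~\ref{lem:ruler} gives
  \begin{equation*}
    t(u_1[0,m)) < t(\xi) < t(u_2[0,m)),
  \end{equation*}
  and these three numbers are congruent modulo $g$.

  Slide a window of length $m$ from an occurrence of $u_1[0,m)$ to a later occurrence of $u_2[0,m)$. At some step, the
  value of $t$ passes from $t(\xi)$ to $t(\xi) + g$. Just before this step, the window has Parikh vector $\xi$, begins
  with $1$, and is followed by $0$. Sliding from $u_2[0,m)$ to a later occurrence of $u_1[0,m)$ gives a step from
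  $t(\xi)$ to $t(\xi) - g$, which settles the other choice of letters.
\end{proof}

We call two cells \emph{opposite} if they are cells of different letters. Once the width is large, every pair of
opposite cells is found near both extremes of $F_N$.

\begin{lemma}\label{lem:extremes}
  There is a constant $C_2$ with the following property. If $W(N) \geq C_2$ and the cells $c$ and $c'$ are opposite,
  then there is $n$ with $x_n = c$, $x_{n+N} = c'$, and $F_N(n) \geq V^+(N) - C_2$. The same holds with the inequality
  $F_N(n) \leq -V^-(N) + C_2$.
\end{lemma}
\begin{proof}
  Let $c = (a,i)$, $c' = (a',i')$, and $N' = N + i - i'$. If $C_2$ is large, then $N' \geq 0$ and
  $W(N') > 2C_1 + g'$, by \eqref{eq:subadditive}. Since $\ell(0)$ and $\ell(1)$ are coprime, the values of $t$ on the
  lattice points with $\ell = N'$ form a residue class modulo $g'$. Choose such a point $\xi$ with
  \begin{equation*}
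    V^+(N') - C_1 - g' \leq t(\xi) < V^+(N') - C_1.
  \end{equation*}
  By Lemma~\ref{lem:filling}, there is a vertex $n_0$ such that the letter $a$ starts at $n_0$, the letter $a'$ starts
  at $n_0 + N'$, and $F_{N'}(n_0) = t(\xi)$. Then $n = n_0 + i$ satisfies $x_n = c$, $x_{n+N} = c'$, and
  $F_N(n) = V^+(N) + O(1)$. The second statement is symmetric.
\end{proof}

\section{Idea of the Proof and Derivation of the Main Inequality}\label{sec:inequality}
The aim of this section is the following lower bound.

\begin{proposition}\label{prp:main}
  If $\sigma$ is divergent, then there is $c > 0$ such that $W(N) \geq c \log N$ for all large $N$.
\end{proposition}

Divergence gives a large width at the lengths $\lambda^k$ directly from \eqref{eq:shift}. The difficulty is to exclude
cancellation at lengths with an arbitrary expansion in base $\lambda$, and we do this in two steps. First we show that
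if the width is small at one very large length, then it is small at all the lengths $\lambda^k N$ for a fixed
$N \geq 1$. A phase argument rules this out, so $W(N)$ tends to infinity. From then on Lemma~\ref{lem:extremes} is
available, and it shows that each further block of digits adds to the width.

\subsection{The Width Tends to Infinity}
We begin by showing that deleting any number of final digits of $N$ cannot increase the width by much. A pointwise
comparison would lose a constant for each digit, so we compare averages.

\begin{lemma}\label{lem:average}
  We have $W(\floor{N/\lambda^j}) \leq 2W(N) + O(1)$ uniformly in $N$ and $j$.
\end{lemma}
\begin{proof}
  Choosing digits uniformly at random defines a primitive Markov chain on the cells, and this chain converges
  exponentially fast to its stationary distribution. Hence there is a number $\mu$ such that the mean of $\omega(c,y)$
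  over the words $y$ of length $i$ is $i\mu + O(1)$ for every cell $c$. Call an integer interval
  $[\lambda^i n', \lambda^i(n'+1))$ a \emph{block of order $i$}. By \eqref{eq:basic}, the mean of $H$ over this block
  is $H(n') + i\mu + O(1)$.

  Let $I = [X, X + \lambda^j)$ be an interval of integers, and put $n = \floor{X/\lambda^j}$. Partition $I$ into
  maximal blocks. There are at most $2\lambda$ of them of each order $i \leq j$. If
  $[\lambda^i n', \lambda^i(n'+1))$ is one of them, then $\floor{n'/\lambda^{j-i}}$ is $n$ or $n+1$, so
  $H(n') = H(n) + O(j-i+1)$. The mean of $H$ over this block is therefore $H(n) + j\mu + O(j-i+1)$, and the block
  makes up the proportion $\lambda^{i-j}$ of $I$. Since $\sum_{i \leq j} (j-i+1)\lambda^{i-j} = O(1)$, the mean of $H$
  over $I$ is $H(n) + j\mu + O(1)$.

  Apply this to $X = \lambda^j n$ and to $X = \lambda^j n + N$. The two means differ by at most $W(N)$, so
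  $\abs{H(n + \floor{N/\lambda^j}) - H(n)} \leq W(N) + O(1)$ for every $n$.
\end{proof}

\begin{lemma}\label{lem:pumping}
  If $\liminf_{N \to \infty} W(N) < \infty$, then there is an integer $Q \geq 1$ coprime to $\lambda$ such that
  $x_n \sim x_{n+Q}$ for all $n$.
\end{lemma}
\begin{proof}
  Define the \emph{profile} of $N$ to be the set
  \begin{equation*}
    \Pi(N) = \{ (x_n, x_{n+N}, x_{n+N+1}, F_N(n)) : n \geq 0 \}.
  \end{equation*}
  We claim that $\Pi(N)$ and a digit $d$ determine $\Pi(\lambda N + d)$. Consider the position $\lambda n + e$, where
  $e$ is a digit, and write $e + d = \lambda\kappa + e'$ with $\kappa \in \{0,1\}$ and $e'$ a digit. Then
  \begin{equation*}
    F_{\lambda N + d}(\lambda n + e) = F_N(n) + \kappa F_1(n+N) + \omega(x_{n+N+\kappa}, e') - \omega(x_n, e),
  \end{equation*}
  and $F_1(n+N)$ depends only on $x_{n+N}$. Since $e + d + 1 < 2\lambda$, the three cells in the new quadruple are
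  determined by $x_n$, $x_{n+N}$, $x_{n+N+1}$, $e$, and $d$. This proves the claim.

  Suppose that $W(N) \leq C$ for arbitrarily large $N$. By Lemma~\ref{lem:average}, the profiles of the numbers
  $\floor{N/\lambda^j}$ are then subsets of one finite set that depends only on $C$ and $\sigma$. If $N$ has
  sufficiently many digits, then two positive numbers of this form have the same profile. Thus there are $A_0 \geq 1$,
  $T \geq 1$, and $0 \leq b < \lambda^T$ with $\Pi(\lambda^T A_0 + b) = \Pi(A_0)$. Define
  $A_{i+1} = \lambda^T A_i + b$. By the claim, all $A_i$ have the same profile and hence the same width. The number
  $B = A_1 - A_0$ is positive, and $A_{i+1} - A_i = \lambda^{Ti} B$. Now \eqref{eq:subadditive} gives
  \begin{equation*}
    W(\lambda^{Ti} B) \leq 2W(A_0) \quad \text{for all $i \geq 0$.}
  \end{equation*}
  Let $Q$ be the largest divisor of $B$ that is coprime to $\lambda$. For large $k$, the number $\lambda^k Q$ is a
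  bounded multiple of some $\lambda^{Ti} B$. By \eqref{eq:subadditive}, the sequence $W(\lambda^k Q)$ is bounded, and
  \eqref{eq:shift} with $N = Q$ shows that $x_n \sim x_{n+Q}$.
\end{proof}

\begin{lemma}\label{lem:phases}
  If $Q \geq 1$ is coprime to $\lambda$ and $x_n \sim x_{n+Q}$ for all $n$, then all cells are equivalent.
\end{lemma}
\begin{proof}
  If neither $00$ nor $11$ occurs in $\w$, then $\w$ is periodic. As $H$ grows sublinearly, it is then bounded, and the
  claim follows from \eqref{eq:basic}. So assume that $aa$ occurs in $\w$ for some letter $a$, and let $a'$ be the
  other letter.

  The sequence of the equivalence classes of $x_0, x_1, \ldots$ is periodic, and its least period $q$ divides $Q$.
  Suppose that $x_m = x_n$, and take $k$ with $\lambda^k \geq q$. The factors of $\x$ of length $\lambda^k$ at the
  positions $\lambda^k m$ and $\lambda^k n$ are equal. The sequence of classes therefore has the same $q$ consecutive
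  terms at these two positions, so $q$ divides $\lambda^k(m-n)$. Since $q$ is coprime to $\lambda$, it divides $m - n$.
  In other words, each cell occurs in only one phase modulo $q$, and $q$ divides all of its return times.

  The cell $(a,0)$ has the return time $\ell(a)$. The cell $(a',0)$ has a return time $\ell(a') + j\ell(a)$ for some
  $j \geq 0$. These two numbers are coprime, so $q = 1$.
\end{proof}

Lemmas \ref{lem:criterion}, \ref{lem:pumping}, and \ref{lem:phases} show that $W(N)$ tends to infinity when $\sigma$ is
divergent.

\subsection{The Width Grows Logarithmically}
\begin{proof}[Proof of Proposition~\ref{prp:main}]
  Choose $N_0 \geq 1$ such that $W(N) \geq C_2$ for all $N \geq N_0$. Let $L \geq 1$ be an integer to be fixed later,
  and put $\Lambda = \lambda^L$. For a cell $c$, define a function $\omega_c$ on $\Z/\Lambda\Z$ by
  $\omega_c([y]) = \omega(c,y)$, where $\abs{y} = L$. For $b \in \Z/\Lambda\Z$, let
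  \begin{equation*}
    G_b = \{ \omega_{c'}(X+b) - \omega_c(X) : \text{$c$ and $c'$ are opposite, $X \in \Z/\Lambda\Z$} \}
  \end{equation*}
  and $\gamma(b) = \max \{ \abs{v} : v \in G_b \}$. The sum of the displayed differences over all $X$ and all ordered
  pairs of opposite cells is $0$. Hence $\min G_b \leq 0 \leq \max G_b$, and $\max G_b - \min G_b \geq \gamma(b)$.

  Let $N \geq N_0$ and $0 \leq b, X < \Lambda$, and write $X + b = \kappa\Lambda + X'$ with $\kappa \in \{0,1\}$ and
  $0 \leq X' < \Lambda$. Given opposite cells $c$ and $c'$, Lemma~\ref{lem:extremes} provides $n$ with $x_n = c$,
  $x_{n+N+\kappa} = c'$, and $F_{N+\kappa}(n) \geq V^+(N) - K - C_2$. By \eqref{eq:basic},
  \begin{equation*}
    F_{\Lambda N + b}(\Lambda n + X) = F_{N+\kappa}(n) + \omega_{c'}(X') - \omega_c(X).
  \end{equation*}
  It follows that $V^+(\Lambda N + b) \geq V^+(N) + \max G_b - K - C_2$. In the same way,
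  $V^-(\Lambda N + b) \geq V^-(N) - \min G_b - K - C_2$. Adding these gives the main inequality
  \begin{equation}\label{eq:main}
    W(\Lambda N + b) \geq W(N) + \gamma(b) - C_3,
  \end{equation}
  where $C_3 = 2K + 2C_2$ does not depend on $L$.

  We have no lower bound for an individual $\gamma(b)$, but $\gamma(b)$ and $\gamma(2b)$ cannot both be small. Indeed,
  the identity
  \begin{align*}
    \omega_{c'}(X) - \omega_c(X) ={}& \bigl(\omega_{c'}(X+b) - \omega_c(X)\bigr)
                                      + \bigl(\omega_c(X+2b) - \omega_{c'}(X+b)\bigr) \\
                                    & - \bigl(\omega_c(X+2b) - \omega_{c'}(X)\bigr)
  \end{align*}
  shows that $\gamma(0) \leq 2\gamma(b) + \gamma(2b)$. We therefore consider $\Phi(N) = W(N) + W(2N)$. Write
  $2(\Lambda N + b) = \Lambda(2N + \kappa) + b'$ with $\kappa \in \{0,1\}$ and $0 \leq b' < \Lambda$, so that
  $b' \equiv 2b \pmod \Lambda$. Two applications of \eqref{eq:main}, together with $W(2N+\kappa) \geq W(2N) - K$, give
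  \begin{equation*}
    \Phi(\Lambda N + b) \geq \Phi(N) + \tfrac12 \gamma(0) - 2C_3 - K.
  \end{equation*}

  Since $\sigma$ is divergent, not all cells are equivalent. By transitivity, some two opposite cells are inequivalent,
  so $\gamma(0)$ is unbounded as a function of $L$. Fix $L$ with $\tfrac12 \gamma(0) \geq 2C_3 + K + 1$. Then
  $\Phi(\Lambda N + b) \geq \Phi(N) + 1$ for all $N \geq N_0$ and $0 \leq b < \Lambda$. By induction,
  $\Phi(N) \geq \log_\Lambda N - O(1)$. Finally, $\Phi(N) \leq 3W(N)$ by \eqref{eq:subadditive}.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If $\w$ is periodic, then $H$ and $\Ab$ are bounded, and $\sigma$ is parallel by \eqref{eq:basic} and
  Lemma~\ref{lem:criterion}. The subshift is a finite orbit with at least two points, and each flow is a rotation of a
  circle. None of them is mixing, so (i) holds. We assume from now on that $\w$ is aperiodic.

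  \emph{The parallel case.} All cells are equivalent, so \eqref{eq:shift} with $N = 1$ gives a constant $C$ with
  $W(\lambda^j) \leq C$ for all $j$. By Lemma~\ref{lem:complexity} and \eqref{eq:subadditive}, the function $\Ab$ is
  bounded along the lengths $\lceil \lambda^j/\ell(f) \rceil$. Moreover,
  \begin{equation*}
    \abs{t(z)} \leq C + K\abs{\ell(z) - \lambda^j} \quad \text{for all $z \in \Lang$ and all $j$.}
  \end{equation*}
  Write the tile lengths as $s = \alpha\ell + \beta t$. Evaluating at $f$ shows that $\alpha > 0$. Fix $k$ with
  $\alpha\lambda^k \geq 2\abs{\beta}(C + K) + 2$, and put $T_j = \alpha\lambda^k(\lambda^j + \tfrac12)$. For
  $z \in \Lang$, the number $e = \abs{\ell(z) - \lambda^j - \tfrac12}$ is at least $\tfrac12$, so
  $\abs{t(z)} \leq 2(C+K)e$. Since $s(\sigma^k(z)) = \alpha\lambda^k \ell(z) + \beta t(z)$, we obtain
  \begin{equation*}
    \abs{s(\sigma^k(z)) - T_j} \geq \bigl(\alpha\lambda^k - 2\abs{\beta}(C+K)\bigr)e \geq 1.
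  \end{equation*}
  By \eqref{eq:recognizability} with $\tau = \sigma^k$, there is a word $u$ such that $D_s(u,u)$ misses all the
  intervals $(T_j - 1, T_j + 1)$. Hence the flow is not mixing. The choice $s = \abs{\cdot}$ shows that the subshift is
  not mixing either.

  \emph{The divergent case.} The bounds on $\Ab$ follow from Lemma~\ref{lem:complexity}, Proposition~\ref{prp:main},
  and \eqref{eq:upper}. The two arithmetic conditions are necessary for mixing. Indeed, if $s(0)/s(1)$ is rational,
  then $D_s(u,v)$ lies in a discrete subgroup of $\R$. If a prime divides $\abs{\sigma(0)}$ and $\abs{\sigma(1)}$,
  then by \eqref{eq:recognizability} it divides all elements of $D_{\abs{\cdot}}(u,u)$ for a suitable $u$.

  We prove sufficiency for the flow and the subshift together. For the subshift, $s = \abs{\cdot}$ and $T$ is an
  integer. Let $u, v \in \Lang$ and $\delta > 0$; the constants below may depend on these and on $s$. Choose $k$ such
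  that $u$ occurs in $\sigma^k(1)$ and $v$ occurs in $\sigma^k(0)$, and put $s'(z) = s(\sigma^k(z))$. There is a
  constant $T_0$ such that $s'(z) + T_0 \in D_s(u,v)$ whenever $z$ is long, $z$ begins with $1$, and $z0 \in \Lang$. It
  suffices to find such a word $z$ with $\abs{s'(z) - T} < \delta$ for every large $T$.

  For the flow, the group $s'(\Z^2)$ is dense in $\R$ because $M$ is invertible. For the subshift, it equals $\Z$ by
  Lemma~\ref{lem:gcd}. The forms $s'$ and $t$ are linearly independent, so there is $R$ such that every point of $\R^2$
  is within $R$, in each coordinate, of a point $(s'(\xi), t(\xi))$ with $\xi \in \Z^2$. Choose a finite set
  $E \subseteq \Z^2$ such that every number in $[-R,R]$ is at distance less than $\delta$ from $s'(E)$; for the
  subshift, we require this only of the integers. Let $R' = C_1 + R + 1 + \max_{\eta \in E} \abs{t(\eta)}$.

  Put $N = \floor{T\ell(f)/s'(f)}$, and choose a sign $\varepsilon$ with $V^\varepsilon(N) \geq \tfrac12 W(N)$.
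  Approximating the point $(T, \varepsilon R')$ as above and then adding an element of $E$, we find $\xi \in \Z^2$ with
  \begin{equation*}
    \abs{s'(\xi) - T} < \delta \quad\text{and}\quad C_1 < \varepsilon t(\xi) < 2R'.
  \end{equation*}
  These conditions imply $\xi = (T/s'(f))f + O(1)$, and so $\ell(\xi) = N + O(1)$. Thus $V^\varepsilon(\ell(\xi))$
  tends to infinity with $T$, while $V^{-\varepsilon}(\ell(\xi)) \geq 0$. For large $T$, Lemma~\ref{lem:filling}
  applies to $\xi$ and provides the word $z$.

  \emph{The algorithm.} Squaring $\sigma$ increases its size polynomially. The forms $\ell$ and $t$ are proportional to
  $(M_{10}, \lambda - M_{00})$ and $(M_{10}, 1 - M_{00})$, so the pair graph can be built in polynomial time. All of
  its cycles have weight $0$ if and only if, inside each strongly connected component, the edge weights are the
  differences of a function on the pairs. A graph search checks this, and Lemma~\ref{lem:criterion} concludes the
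  proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
  Here $\theta$ is arbitrary. By Theorems \ref{thm:kss} and \ref{thm:main} and Lemma~\ref{lem:gcd}, it is enough to
  show that $\sigma$ is divergent if $\abs{\theta} > 1$ and parallel if $\abs{\theta} < 1$.

  Replacing a factor $01$ of a word by $10$ lowers the number of letters $0$ in exactly one prefix, and it lowers it by
  one. Moving every letter of $\sigma^k(1)$ past every letter of $\sigma^k(0)$ therefore shows that
  \begin{equation*}
    \sum_n \bigl( \abs{\sigma^k(01)[0,n)}_0 - \abs{\sigma^k(10)[0,n)}_0 \bigr) = \det M^k = (\lambda\theta)^k.
  \end{equation*}
  The sum has $O(\lambda^k)$ terms, so $(\Delta_k)$ is unbounded if $\abs{\theta} > 1$.

  Suppose that $\abs{\theta} < 1$, and let $t$ be a nonzero real form with $t(\sigma(u)) = \theta t(u)$. Every prefix
  of $\sigma^k(01)$ or $\sigma^k(10)$ has the form $\sigma^k(p_k) \dotsm \sigma(p_1)p_0$ with words $p_i$ of bounded
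  length. Hence $t$ is bounded on these prefixes. Since $t(f) = 0$, we have $t(0) \neq t(1)$, and it follows that
  $(\Delta_k)$ is bounded.
\end{proof}

Often the pair graph is not needed. For words with the same Parikh vector, write $u \succeq v$ if every prefix of $u$
contains at least as many letters $0$ as the equally long prefix of $v$. We call $\sigma$ \emph{noncrossing} if
$\sigma(01)$ and $\sigma(10)$ are comparable in this order.

\begin{proposition}\label{prp:noncrossing}
  A primitive noncrossing binary substitution with $\abs{\theta} = 1$ is parallel.
\end{proposition}
\begin{proof}
  We have $u \succeq v$ exactly when $v$ is obtained from $u$ by a sequence of replacements of $01$ by $10$. So
  $\sigma$ either preserves or reverses the order, and $\sigma^2$ preserves it. After passing to $\sigma^2$, we have
  $\sigma^k(01) \succeq \sigma^k(10)$ for all $k$. By Lemma~\ref{lem:ruler}, the left side of \eqref{eq:two_lines} is
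  nonnegative. The $r$ differences $\omega(c_i,y) - \omega(c_{i+\ell(0)},y)$ are thus bounded from below. Their sum is
  $0$, so they are bounded, and \eqref{eq:two_lines} shows that $\sigma$ is parallel.
\end{proof}

\begin{example}
  Consider the substitutions \eqref{eq:examples}. We may take $\ell = (1,2)$ and $t = (2,-2)$. For $\sigma_1$, the
  digit $1$ fixes both the cell $(0,0)$ and the cell $(1,1)$, with weights $2$ and $-4$ respectively. The pair graph
  has a loop of weight $6$, so $\sigma_1$ is divergent. It is mixing because $3$ and $5$ are coprime. For $\sigma_2$,
  the differences between the numbers of letters $0$ in the nonempty prefixes of $\sigma_2(01)$ and $\sigma_2(10)$ are
  $1, 2, 1, 0, 0, 0, 0, 0$. Hence $\sigma_2$ is noncrossing and not mixing.
\end{example}

\begin{example}
  Let $\sigma$ have constant length $\lambda$ and $\theta = 1$, so that the cells are just the letters. Put
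  $\delta_d = \abs{\sigma(0)[0,d)}_0 - \abs{\sigma(1)[0,d)}_0$. Then $\delta_0 = 0$ and $\delta_\lambda = 1$. Each $d$
  with $\delta_{d+1} = \delta_d + 1$ gives a loop of weight $g\delta_d$ at the pair $(0,1)$. If $\sigma$ is parallel,
  then all these weights vanish, which forces $\delta_d \in \{0,1\}$ for all $d$. Conversely, this condition makes
  $\sigma$ noncrossing. So the abelian complexity is of order $\log m$ unless all $\delta_d$ are $0$ or $1$, in which
  case it is bounded along a subsequence.
\end{example}

\begin{example}
  The converse of Proposition~\ref{prp:noncrossing} fails in general. Define $\varphi\colon 0 \mapsto 01$,
  $1 \mapsto 1100111$ and $\psi\colon 0 \mapsto 00$, $1 \mapsto 1$. The substitution $\tau = \varphi\psi$ maps $0$ to
  $0101$ and $1$ to $1100111$. It has eigenvalues $6$ and $1$, and it is noncrossing, the differences being
  $1,1,1,0,0,0,1,1,1,0,0$. The substitution $\sigma = \psi\varphi$ maps $0$ to $001$ and $1$ to $110000111$ and has the
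  same eigenvalues. It is not noncrossing, as the prefixes of lengths $2$ and $5$ show. However,
  $\sigma^k = \psi\tau^{k-1}\varphi$, and $\varphi(10)$ is obtained from $\varphi(01)$ by finitely many exchanges of
  adjacent letters. Since $\tau$ is parallel, \eqref{eq:image} shows that $\sigma$ is parallel too.
\end{example}

\section{Remarks on Larger Alphabets}\label{sec:remarks}
Cells can be defined over any alphabet, provided that $\lambda$ is an integer and $t$ is a nonzero integer form
preserved by $\sigma$. The proofs of Lemmas \ref{lem:average} and \ref{lem:pumping} do not use the number of letters.

Lemma~\ref{lem:filling}, on the other hand, is special to two letters. It relies on the fact that the length and the
value of $t$ together determine a Parikh vector, so that a sliding window cannot go around a lattice point. Both the
logarithmic lower bound and the proof of mixing depend on this lemma. Our results therefore do not characterize mixing
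on three or more letters, and we do not know whether it is decidable there.

\end{document}
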